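\documentclass[prd,aps,12pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{$R$-charge spectral sum rules at arbitrary coupling \\
in ${\cal N}=4$ Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Infinitely many exact sum rules for the thermal $R$-current correlator are
derived in ${\cal N}=4$ supersymmetric Yang-Mills theory, for any number of
colours, any non-zero coupling and arbitrary three-momenta. The lowest one
extends the sum rule found by Baier at infinite coupling and zero momentum.
Including the superpartners of the current cancels the leading high-frequency
tails and extends the range of exact moments by up to four steps. The results
rest on the operator product expansion and are compared with supergravity and
with the free theory.
\end{abstract}

\maketitle

\section{Introduction}
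\label{sec:intro}

The conductivity of a hot plasma and its photon and dilepton rates are read off
from the spectral density of a current. In ${\cal N}=4$ supersymmetric $SU(N)$
Yang-Mills theory this density has been computed at weak and at infinite
't~Hooft coupling $\lambda$ \cite{Teaney,CKMSY,MST}. The plasma made in heavy
ion collisions is in neither regime, and at intermediate coupling sum rules
\cite{RS,CH} are among the few exact constraints.

\noindent
Baier \cite{Baier} showed that the thermal part of the $R$-current density obeys
\begin{equation}
\int_0^\infty d\omega~\frac{\delta\rho(\omega)}{\omega}=0
\label{eq:baier}
\end{equation}
for $N=\lambda=\infty$ and zero three-momentum, and that the free theory
violates this relation. Later work within gravity gave a general proof
\cite{GHK}, higher moments \cite{SY} and chemical potentials \cite{DT}. Recent
papers connect the thermal operator product expansion (OPE) with quasinormal
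modes, the conductivity and deep inelastic moments \cite{AIKW,BKP,Parnachev}.
Without gravity, the OPE gives a criterion for (\ref{eq:baier}) in a conformal
theory \cite{KSSW,WK}, and a few low moments in QCD, also at non-zero momentum
\cite{KS,GS}. The obstacle to higher moments is that operators with anomalous
dimensions add power-law tails to the density \cite{CH}.

\noindent
Here these tails are cancelled exactly, at every $N$ and every $\lambda\neq0$.
Combining different momenta gives an infinite family of sum rules for the
current alone, Eqs.~(\ref{eq:zero}) and (\ref{eq:current}), which starts with
(\ref{eq:baier}). Combining the current with its superpartners gives the main
result, Eq.~(\ref{eq:super}). At zero momentum it contains moments up to
$\omega^9$ of the densities normalized to the vacuum, where (\ref{eq:baier}) is
the moment $\omega^1$. No anomalous dimension and no condensate other than the
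energy density appears. To my knowledge these families are new, apart from the
lowest members for the current, which have the counterparts just cited.

\noindent
Three ideas are taken from earlier work. That the momentum dependence at fixed
virtuality involves only operators with spin is familiar from QCD sum rules in
matter \cite{FLK}. The simplest combination of superpartners used below is the
one of general gauge mediation, which is known to be a $D$-term
\cite{MSS,BMSS,FIS}; related sum rules for Lorentz invariant vacua are given in
\cite{KKNY}. Finally, Caron-Huot \cite{CHsusy} observed that at finite
temperature the OPE of a difference of superpartner correlators contains only
supersymmetry variations.

\section{Spectral moments}
\label{sec:moments}

The metric is mostly plus, $q=(\omega,0,0,k)$ and $s=\omega^2-k^2$. Let $J_\mu$
be the current of an $SU(4)$ generator whose square has trace $1/2$ in the
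${\bf 4}$, and
\begin{equation}
\rho_{\mu\nu}(\omega,k)=\frac{1}{2\pi}\int d^4x~e^{-iq\cdot x}
\langle[J_\mu(x),J_\nu(0)]\rangle~,\qquad
\rho_T=\rho_{11}~,\qquad \rho_L=\rho_{33}-\rho_{00}~.
\label{eq:rho}
\end{equation}
Both densities are odd in $\omega$ and even in $k$, and at $k=0$ they reduce to
the $\rho(\omega)$ of (\ref{eq:baier}). Current conservation gives
$k^2\rho_L=s\rho_{00}$. In the vacuum
\begin{equation}
\rho_T=\rho_L=\kappa\,s\,{\rm sgn}(\omega)\,\theta(s)~,\qquad
\kappa=\frac{N^2-1}{32\pi^2}~,
\end{equation}
and $\delta$ denotes the difference from the vacuum. The retarded function $\chi$
is normalized by ${\rm Im}\,\chi=\pi\rho$.

\noindent
For any density $\sigma$ which is odd in $\omega$ define
\begin{equation}
I[\sigma](k)=\int_{-\infty}^{\infty}d\omega~\omega\,f(s/\Lambda^2)\,\sigma(\omega,k)
=\int_{-k^2}^\infty ds~f(s/\Lambda^2)\,\sigma~,
\label{eq:I}
\end{equation}
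where $f$ is a Schwartz function with $f(0)=1$. Only $s\geq-k^2$ is sampled, so
the Borel weight $e^{-s/\Lambda^2}$ is included. All sum rules below refer to
$\Lambda\to\infty$, and the limits will be shown to exist independently of $f$.
For an absolutely convergent integral the limit is its ordinary value.

\noindent
Different momenta are combined by divided differences. For any distinct
$k_0,\ldots,k_j\geq0$ let
\begin{equation}
D_jI=\sum_{i=0}^j\frac{I(k_i)}{\prod_{i'\neq i}(k_i^2-k_{i'}^2)}~.
\label{eq:D}
\end{equation}
Thus $D_0I=I(k_0)$, and $D_j$ annihilates polynomials in $k^2$ of degree below $j$.

\section{Operator product expansion}
\label{sec:ope}

The derivation uses the following standard properties, which are assumed
throughout.

\noindent
(i) The theory is unitary and superconformal, with one stress tensor and
finitely many operators below any given dimension. For $\lambda\neq0$ it has no
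conserved currents of spin greater than two.

\noindent
(ii) The thermal state is invariant under translations, rotations and $SU(4)$.

\noindent
(iii) The OPE holds in this state as an asymptotic expansion of tempered
distributions. For the graded commutator this means, for every $\Delta_*$,
\begin{equation}
\langle[A(x/\Lambda),A'(0)\}\rangle=\Lambda^{\Delta_A+\Delta_{A'}}
\Big(\sum_{\Delta_X\leq\Delta_*}\Lambda^{-\Delta_X}\,C^X(x)\,\langle X\rangle
+o(\Lambda^{-\Delta_*})\Big)~.
\label{eq:ope}
\end{equation}
Each $C^X$ is a covariant polynomial in $x$ times the difference of the two $i0$
boundary values of a power of $x^2$. (The Euclidean expansion even converges for
$|x|<1/T$ \cite{IKMPS}.) No pointwise expansion of $\rho$ at large $\omega$ is
assumed.

\noindent
By (ii) the operators with $\langle X\rangle\neq0$ are $SU(4)$ singlet conformal
primaries which are symmetric traceless tensors. For spin $\ell$ the expectation
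value is a number $b_X$ times the traceless part of $u^{\mu_1}\cdots u^{\mu_\ell}$,
where $u$ is the velocity of the plasma. The twist is $\tau=\Delta_X-\ell$.

\noindent
Let $\sigma$ be built from commutators and polynomials in $q$, with mass
dimension $2n$, and let it be either a Lorentz scalar or $s^{n-1}\rho_T$. This
also covers $\rho_L=\rho^\mu{}_\mu-2\rho_T$. Then
\begin{equation}
I[\sigma](k)=\sum_{\Delta_X\leq2n+2}b_X\sum_{0\leq m\leq\ell/2}
c_{X,m}~k^{2m}\,\Lambda^{2n+2-\Delta_X-2m}+o(1)~,
\label{eq:master}
\end{equation}
with constants $c_{X,m}$ which do not depend on $k$ or $\Lambda$.

\noindent
To derive (\ref{eq:master}), write (\ref{eq:I}) in terms of the position space
form $\tilde\sigma$ of $\sigma$,
\begin{equation}
I[\sigma]=\Lambda^{-2}\int d^4x~\tilde\sigma(x/\Lambda)\,e^{-ikx^3/\Lambda}g(t)~,\qquad
g(t)=\int\frac{dw}{2\pi}~w\,e^{iwt}f(w^2-k^2/\Lambda^2)~.
\label{eq:kernel}
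\end{equation}
By causality $\tilde\sigma$ is supported in $|{\bf x}|\leq|t|$. The kernel may
therefore be multiplied by $\zeta({\bf x}^2/(1+t^2))$, with $\zeta$ smooth,
compactly supported and equal to one on $[0,2]$. It is then a Schwartz function
of $x$ which converges as $\Lambda\to\infty$. Hence (\ref{eq:ope}) applies, and
for $\Delta_*=2n+2$ the remainder is $o(1)$.

\noindent
The Fourier transform of the discontinuity of $(x^2)^{-b-1}$ is a multiple of
\begin{equation}
R_b={\rm sgn}(\omega)\,\theta(s)\,\frac{s^{b-1}}{\Gamma(b)}~,\qquad
\frac{\partial R_b}{\partial q^\mu}=-2q_\mu R_{b-1}~,
\end{equation}
a distribution defined for all $b$ by analytic continuation. Each $X$ thus
contributes to $\sigma$ a finite sum of terms $R_b$ times covariant polynomials
in $q$. These contain at most $\ell$ factors of $u$, and the transverse
polarization is orthogonal to $u$ and $q$. They are therefore polynomials in $s$
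and $\omega=-u\cdot q$ of degree at most $\ell$ in $\omega$. Odd powers of
$\omega$ drop out of (\ref{eq:I}), and even ones are rewritten with
$\omega^2=s+k^2$. What remains are the integrals
\begin{equation}
I[s^aR_b]=\frac{\Lambda^{2a+2b}}{\Gamma(b)}\int_0^\infty dx~x^{a+b-1}f(x)~.
\end{equation}
They are independent of $k$ for ${\rm Re}\,b>0$, and so for all $b$. Dimensional
analysis now gives (\ref{eq:master}).

\noindent
The difference $D_j$ removes the terms with $m<j$. In the others
$\ell\geq2m\geq2j$, and the power of $\Lambda$ is at most $2n+2-\tau-4j$.
Consequently
\begin{equation}
X~\mbox{drops out of}~\lim_{\Lambda\to\infty}D_jI[\sigma]\qquad
\mbox{if}\qquad\tau>2+2(n-2j)~.
\label{eq:rule}
\end{equation}

\section{Stress-tensor multiplet}
\label{sec:multiplet}

The current belongs to the multiplet of the stress tensor $\Theta_{\mu\nu}$,
whose conformal primaries are listed in Table~\ref{tab:multiplet} \cite{DO,CDI}.
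Two published facts about it are needed.

\begin{table}[t]
\begin{tabular}{c|ccccccccc}
\hline\hline
$A$ & $~O~$ & $~\psi_\alpha~$ & $~E~$ & $~J_\mu~$ & $H_{\alpha\beta}$ & $~\xi_\alpha~$
& $S_{\mu\alpha}$ & $~\Phi~$ & $\Theta_{\mu\nu}$\\
\hline
$\Delta_A$ & 2 & 5/2 & 3 & 3 & 3 & 7/2 & 7/2 & 4 & 4\\
$SU(4)$ & ${\bf 20'}$ & ${\bf 20}$ & ${\bf 10}$ & ${\bf 15}$ & ${\bf 6}$ & ${\bf 4}$
& ${\bf 4}$ & ${\bf 1}$ & ${\bf 1}$\\
$\eta_A$ & 0 & 1 & 1 & 1 & 2 & 2 & 2 & 2 & 2\\
\hline
$d_{1,A}$ & 1 & $-4$ & 0 & 3 & 0 & 0 & 0 & 0 & 0\\
$d_{2,A}$ & 3 & $-8$ & 2 & 3 & 0 & 0 & 0 & 0 & 0\\
$d_{3,A}$ & 6 & $-22$ & 7 & 9 & 9 & $-6$ & $-4$ & 1 & 0\\
$d_{4,A}$ & 20 & $-80$ & 20 & 45 & 36 & $-16$ & $-32$ & 2 & 5\\
\hline\hline
\end{tabular}
\caption{The stress-tensor multiplet, up to conjugation. The exponents $\eta_A$
and the signed numbers of states $d_{\nu,A}$ are defined in Sec.~\ref{sec:super}.}
\label{tab:multiplet}
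\end{table}

\noindent
First, the two- and three-point functions of the multiplet are fixed up to the
central charge \cite{HSW,BRR}. The OPE coefficients within the multiplet are
therefore those of the free theory.

\noindent
Second, in the absence of higher-spin currents the product $O\times O$ contains
only the following supermultiplets (\cite{ES} and Eq.~(2.21) of \cite{BRR}):
the identity; the stress-tensor multiplet; short multiplets whose primary is a
symmetric traceless tensor of twist four in $[0,4,0]$, $[2,0,2]$, $[0,2,0]$ or
$[1,0,1]$; and long multiplets whose primary is a symmetric traceless singlet of
twist $\tau>2$.

\noindent
The twist-four multiplets cancel in $[O(x_1),O(x_2)]$. Indeed, consider a
conformal primary obtained with $a$ supercharges $Q$ and $\bar a$ supercharges
$\bar Q$. To occur in $O\times O$ it must be neutral under the centre of $SU(4)$,
so $a\equiv\bar a$ mod $4$. It must also be symmetric and traceless, so its spin
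exceeds that of the superprimary by an integer $\delta\ell\leq\min(a,\bar a)$ with
$\delta\ell\equiv a$ mod $2$. Its twist $\tau=4+(a+\bar a)/2-\delta\ell$ is then
even and at least four. Its three-point function with $O(x_1)O(x_2)$ is
$(x_{12}^2)^{(\tau-4)/2}$ times a function regular at $x_{12}^2=0$, and has no
discontinuity there.

\noindent
This extends to all pairs of operators in the multiplet. For a null six-vector $Y$
the operator $O(Y)=Y_IY_JO^{IJ}$ is annihilated by an eight-dimensional space
${\cal Q}(Y)$ of mutually anticommuting supercharges. For $Y_1\cdot Y_2\neq0$ the
spaces ${\cal Q}(Y_1)$ and ${\cal Q}(Y_2)$ span all sixteen, and the products
$O(Y_1)\otimes O(Y_2)$ of such pairs span ${\bf 20'}\otimes{\bf 20'}$. The
descendants of $O(Y_1)$ are thus generated by derivatives and ${\cal Q}(Y_2)$, and
those of $O(Y_2)$ by derivatives and ${\cal Q}(Y_1)$. For two such descendants
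$A$, $A'$ and $Q\in{\cal Q}(Y_2)$ use
\begin{equation}
[QA(x_1),A'(x_2)\}=Q\,[A(x_1),A'(x_2)\}-(-1)^{F_A}[A(x_1),QA'(x_2)\}~,
\end{equation}
where $F$ is the fermion number. In the last term $Q$ can be moved through to
$O(Y_2)$, which leaves derivatives of lower descendants. The same works with the
two factors exchanged. By induction on the number of supercharges, every graded
commutator is obtained from $[O(x_1),O(x_2)]$ by derivatives and overall
supersymmetry variations. Neither operation leaves a supermultiplet. Hence
\emph{all graded commutators in the multiplet contain only the identity, the
stress-tensor multiplet and long multiplets}.

\noindent
A supercharge raises the dimension by $1/2$ and the sum of the two Lorentz spins
by at most $1/2$, so it cannot lower the twist. The singlets in the stress-tensor
multiplet are $\Theta_{\mu\nu}$ and the twist-four scalars $\Phi,\bar\Phi$. Thus
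for $\lambda\neq0$ every operator in (\ref{eq:master}) has $\tau>2$, except for the
identity and $\Theta_{\mu\nu}$.

\noindent
The coefficient of $\Theta_{\mu\nu}$ may be taken from the free theory. For a unit
polarization $e$ orthogonal to $q$, forward scattering on the thermal scalars and
fermions gives
\begin{equation}
\delta\chi_e=(N^2-1)\int\frac{d^3p}{(2\pi)^32p}
\left[-2n_B+\frac{8(p\cdot q)^2\,n_F-8s\,(e\cdot p)^2(n_B+n_F)}{s^2-4(p\cdot q)^2}\right].
\label{eq:free}
\end{equation}
In terms of the scalar and fermion stress tensors the part of second order in $p$ is
\begin{equation}
-\frac{2\,\Theta_{\rm s}^{ee}}{3s}+\frac{\Theta_{\rm f}^{qq}-s\,\Theta_{\rm f}^{ee}}{2s^2}~,
\end{equation}
where the superscripts denote contractions. Scalars, fermions and gluons carry the
fractions $1/5$, $2/5$ and $2/5$ of the central charge. Orthogonal projection on
the total stress tensor therefore replaces $\Theta_{\rm s}$ by $\Theta/5$ and
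$\Theta_{\rm f}$ by $2\Theta/5$, with the result
\begin{equation}
\delta\chi_e\big|_\Theta=\frac{\Theta^{qq}}{5s^2}-\frac{\Theta^{ee}}{3s}~,
\label{eq:theta}
\end{equation}
which holds for all $N$ and $\lambda$. If $\epsilon$ is the energy density, then
$\Theta^{qq}=\epsilon(s+4k^2/3)$, while $\Theta^{ee}$ is $\epsilon/3$ for transverse
and $\epsilon(1+4k^2/s)/3$ for longitudinal polarization. Hence
\begin{equation}
\delta\chi_T\big|_\Theta=\epsilon\Big(\frac{4}{45s}+\frac{4k^2}{15s^2}\Big)~,\qquad
\delta\chi_L\big|_\Theta=\epsilon\Big(\frac{4}{45s}-\frac{8k^2}{45s^2}\Big)~.
\label{eq:thetaTL}
\end{equation}
The discontinuity of a term $c/s^n$ in $\chi$ contributes $-c$ to the limit of
$I[s^{n-1}\rho]$, and nothing to the limits of the other moments.

\section{R-current correlator}
\label{sec:rcurrent}

\subsection{Finite coupling}

For every $N\geq2$, every $\lambda\neq0$ and every $k\geq0$,
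\begin{equation}
\lim_{\Lambda\to\infty}I[\delta\rho_{00}/k^2]=0~.
\label{eq:zero}
\end{equation}
Moreover, for every $j\geq1$ and all distinct momenta $k_0,\ldots,k_j$,
\begin{equation}
\lim_{\Lambda\to\infty}D_jI[s^{n-1}\rho_{T,L}]=\delta_{j1}\,\delta_{n2}\,c_{T,L}\,\epsilon~,
\qquad1\leq n\leq2j~,
\label{eq:current}
\end{equation}
with $c_T=-4/15$ and $c_L=8/45$. Since $\rho_L=s\,\rho_{00}/k^2$, Eq.~(\ref{eq:zero})
is the member $n=j=0$ of the longitudinal family.

\noindent
For the proof of (\ref{eq:current}) note that $D_j$ removes the identity, and that
(\ref{eq:rule}) removes all operators with $\tau>2$ when $n\leq2j$. Only
(\ref{eq:thetaTL}) is left, and it gives the right-hand side.

\noindent
For (\ref{eq:zero}) use that the total charge commutes with $J_0$, so that
$\rho_{00}(\omega,0)=0$. As $\rho_{00}$ is even in $k$, the factor
$e^{-ikx^3/\Lambda}/k^2$ in (\ref{eq:kernel}) can be replaced by
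$[\cos(kx^3/\Lambda)-1]/k^2$. This is regular at $k=0$ and of order $\Lambda^{-2}$.
By (\ref{eq:ope}) an operator $X$ then contributes $O(\Lambda^{2-\Delta_X})$. The
identity has been subtracted, and all other operators have $\Delta_X>2$.

\noindent
For $k\to0$ the positive measure $\omega\rho_{00}/k^2$ tends to $\rho(\omega)/\omega$,
including a Drude term at $\omega=0$ if there is one. Thus (\ref{eq:baier}) holds at
every non-zero coupling, in agreement with the criterion of \cite{KSSW,WK}.

\subsection{Superpartners}
\label{sec:super}

To each entry $A$ of Table~\ref{tab:multiplet} belongs a Lorentz scalar density.
Take the Fourier transform of $\langle[A(x),\bar A(0)\}\rangle$, contract the $SU(4)$
and vector indices, contract each pair of spinor indices with $q^{\alpha\dot\alpha}$,
and keep the part odd in $q$. The result is called $s^{\eta_A}\hat\rho_A$, normalized
such that $\hat\rho_A={\rm sgn}(\omega)\theta(s)$ in the vacuum. For example
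$s\hat\rho_J=(2\rho_T+\rho_L)/3\kappa$. Only products $s^n\hat\rho_A$ with
$n\geq\eta_A$ will occur.

\noindent
Choose $\nu$ of the four supersymmetries. Some of the $R$-currents then lie in a
submultiplet $U$ which is closed under these $4\nu$ supercharges \cite{CDI}. For
$\nu=1,2$ it is a flavour current multiplet, for $\nu=3$ the multiplet of the fourth
supercurrent, and for $\nu=4$ the whole multiplet. At timelike $q$ it has $4^\nu$
states. The table gives the number $d_{\nu,A}$ of those created by $A$ and $\bar A$,
with a minus sign for fermions. Define the supertraces
$\Sigma_\nu=\sum_Ad_{\nu,A}\,\hat\rho_A$, so that for instance
\begin{equation}
\Sigma_1=3\hat\rho_J+\hat\rho_O-4\hat\rho_\psi~,\qquad
\Sigma_2=3\hat\rho_J+3\hat\rho_O+2\hat\rho_E-8\hat\rho_\psi~.
\end{equation}

\noindent
Although the thermal state is not supersymmetric, for every $N\geq2$, every coupling,
every $j\geq0$ and all distinct momenta $k_0,\ldots,k_j$,
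\begin{equation}
\boxed{~\lim_{\Lambda\to\infty}D_jI[s^n\Sigma_\nu]=0~,\qquad n_\nu\leq n\leq2j+\nu~,~}
\label{eq:super}
\end{equation}
where $n_1=n_2=1$ and $n_3=n_4=2$. At $k=0$, with the cutoff (\ref{eq:I}) understood,
this gives
\begin{equation}
\int_0^\infty d\omega~\omega^{r}\,\Sigma_\nu(\omega)=0\quad\mbox{for}\quad
\left\{\begin{array}{ll}
r=3~, & \nu=1~,\\
r=3,5~, & \nu=2~,\\
r=5,7~, & \nu=3~,\\
r=5,7,9~,~ & \nu=4~.
\end{array}\right.
\label{eq:rest}
\end{equation}
The combination $2\Sigma_1-\Sigma_2$ involves only bosonic operators,
\begin{equation}
\int_0^\infty d\omega~\omega\Big[\rho(\omega)
-\frac{\kappa\,\omega^2}{3}\big(\hat\rho_O+2\hat\rho_E\big)\Big]=0~.
\label{eq:bosonic}
\end{equation}
The proof of (\ref{eq:super}) has three steps.

\medskip
\noindent
\emph{(a) The supertrace is supersymmetric up to total derivatives.}
Total derivatives have no expectation value and may be discarded from the OPE. A
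derivative then acts as $iq$ on the first operator of a commutator and as $-iq$ on
the second. Let $U_q$ be the finite-dimensional space obtained from $U$ by setting
$\partial=iq$ and imposing the conservation laws of $J$, $S$ and $\Theta$. (For
$\nu=3$ the conjugate multiplet is included in $U$, which only doubles $\Sigma_3$.)
A sum of commutators with polynomial coefficients defines a tensor in
$U_q\otimes U_{-q}$.

\noindent
For future timelike $q$ the vacuum commutator is a non-degenerate pairing of $U_q$
with $U_{-q}$. With dual bases $e_a$ and $e^a$ set
\begin{equation}
W=s^n\sum_a(-1)^{F_a}\,e_a\otimes e^a~.
\label{eq:W}
\end{equation}
The pairing does not mix different conformal primaries, and each primary gives a
single spin multiplet in the rest frame of $q$. By Schur's lemma its part of
(\ref{eq:W}) is proportional to the contraction of Lorentz indices described above.
Thus $W$ is polynomial in $q$ for $n\geq n_\nu$. By $SU(4)$ invariance, and by
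comparing the vacuum values term by term, its thermal expectation value is
$s^n\Sigma_\nu$.

\noindent
Let $Q$ be any of the $4\nu$ supercharges, with $Qe_a=\sum_bQ_{ab}e_b$. The vacuum
pairing is invariant, so $Qe^b=-\sum_a(-1)^{F_a}Q_{ab}e^a$. The two terms of $QW$
then cancel, and $QW=0$ for future timelike $q$. The conservation laws have constant
rank for complex $q\neq0$, so by analyticity $QW$ vanishes for all such $q$. By the
Nullstellensatz some power of $q_3$ times $QW$ is a polynomial combination of
conservation laws. The OPE coefficients of $QW$ are therefore annihilated by a power
of $\partial_3$. They vanish at spacelike $x$, and hence everywhere. It follows that,
modulo total derivatives, the OPE of $W$ contains only operators annihilated by all
$4\nu$ supercharges.

\medskip
\noindent
\emph{(b) Long multiplets.}
Modulo total derivatives all sixteen supercharges anticommute. A long multiplet has
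no null states, so it reduces to their exterior algebra acting freely on the
superprimary. An element of an exterior algebra which is annihilated by $4\nu$
independent generators contains their product as a factor. Here the product is
$Q^{2\nu}\bar Q^{2\nu}$, a Lorentz scalar of dimension $2\nu$. The other supercharges
do not lower the twist. Every operator from a long multiplet in the OPE of $W$
therefore has
\begin{equation}
\tau>2+2\nu~,
\end{equation}
and by (\ref{eq:rule}) it drops out for $n\leq2j+\nu$.

\medskip
\noindent
\emph{(c) Protected operators.}
By Sec.~\ref{sec:multiplet} only the identity, $\Phi$, $\bar\Phi$ and
$\Theta_{\mu\nu}$ remain. The identity cancels because $\sum_Ad_{\nu,A}=0$. The other
coefficients may be evaluated in the free theory. That theory has a $U(1)$ symmetry
which rotates each particle according to its helicity \cite{Intriligator}. Every
entry of the table has a definite charge, and that of $\Phi$ is non-zero. Since $W$
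is neutral, it contains neither $\Phi$ nor $\bar\Phi$.

\noindent
To find the coefficient of $\Theta_{\mu\nu}$, take the connected forward matrix
element of $W$ in a free one-particle state $|i\rangle$ of momentum $p$. It has the
form
\begin{equation}
\sum_\pm P_\pm(q)~{\rm sgn}(\omega\pm p^0)\,\delta\big((q\pm p)^2\big)~,
\label{eq:forward}
\end{equation}
with polynomials $P_\pm$. Let $q=p+p'$, with $p'$ future null and not parallel to
$p$. Let ${\cal F}$ be the pair creation amplitude, which maps the states created by
$U$, with their vacuum norm, to the two-particle states of momenta $p$ and $p'$. It
intertwines the $4\nu$ supercharges, so ${\cal F}{\cal F}^\dagger$ commutes with them.
The graded commutator supplies the sign $(-1)^{F_i}$ of Bose enhancement or Pauli
blocking. Together with $(-1)^{F_a}$ in (\ref{eq:W}) this is the fermion parity of
the second particle. Hence
\begin{equation}
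P_-(q)\propto{\rm Tr}_{p'}\big[(-1)^FM\big]~,\qquad
M=\langle i|{\cal F}{\cal F}^\dagger|i\rangle~.
\end{equation}
As in a similar argument in \cite{CHsusy}, choose a supercharge $Q$ among the $4\nu$
such that $Q$ and $Q^\dagger$ annihilate all one-particle states of momentum $p$.
They commute with $M$, and on the states of momentum $p'$ the anticommutator
$\{Q,Q^\dagger\}$ is a non-zero number, proportional to $p\cdot p'$. Since
${\rm Tr}[(-1)^FM\{Q,Q^\dagger\}]=0$ by cyclicity, $P_-(q)=0$.

\noindent
The polynomial $P_-$ thus vanishes on an open part of the cone $(q-p)^2=0$, and so it
is divisible by $(q-p)^2$. The same holds for $P_+$ and $(q+p)^2$, by $q\to-q$.
Therefore (\ref{eq:forward}) vanishes identically for every particle. These matrix
elements distinguish the scalar, fermion and gluon stress tensors, so all three have
zero coefficient, and so has $\Theta_{\mu\nu}$. This proves (\ref{eq:super}) for
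$\lambda\neq0$. For $\lambda=0$ the density $s^n\Sigma_\nu$ is a thermal average of
(\ref{eq:forward}) and vanishes identically.

\subsection{Strong coupling}

The limit $N=\lambda=\infty$ provides an independent check. The black brane metric is
\begin{equation}
\frac{dz^2-h_t^2\,dt^2+h_x^2\,d{\bf x}^2}{z^2}~,\qquad
h_x=\sqrt{1+y}~,\quad h_t=\frac{1-y}{h_x}~,\quad y=\frac{(\pi Tz)^4}{4}~.
\end{equation}
Inserting the vacuum solution into the Maxwell action at first order in $y$ gives
\begin{equation}
\delta\chi_e=\frac{1}{8s^2}\int_0^\infty dx~x^5
\Big[\Theta^{qq}K_1^2(x)-s\,\Theta^{ee}\big(K_0^2(x)+K_1^2(x)\big)\Big]~.
\end{equation}
The integrals of $x^5K_0^2$ and $x^5K_1^2$ are $16/15$ and $8/5$, which reproduces
(\ref{eq:theta}). Likewise the exact density at $k=0$ \cite{MST},
\begin{equation}
\delta\rho=2\kappa\,\omega^2\sum_{m\geq1}e^{-m\omega/2T}\cos\frac{m\omega}{2T}~,
\end{equation}
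has the moment $2\int_0^\infty d\omega\,\omega\,\delta\rho=-\pi^2N^2T^4/30$. With
$\epsilon=3\pi^2N^2T^4/8$ this is $-4\epsilon/45$, as in (\ref{eq:thetaTL}).

\noindent
Higher orders in $y$ add terms $T^{4a}k^{2m}/s^{2a+m}$, $m\leq a$, to the retarded
functions belonging to the $\hat\rho_A$. Such a term enters the moment $(n,j)$ only
if $n=2a+m-1$ and $m\geq j$. In the range of (\ref{eq:current}) this leaves $a=m=1$,
as it should. In the range of (\ref{eq:super}) it leaves $(a,m)=(1,0),(1,1),(2,2)$
for $\nu=1$, and in addition $(2,1),(3,3)$ for $\nu=2$. These terms have to cancel
between the superpartners.

\noindent
All of them have $m\geq a-1$. It is thus enough to keep $yk^2$ exactly and otherwise
to work to first order in $y$. To this accuracy the Maxwell, Dirac and Klein-Gordon
equations (cf.~\cite{CHsusy}) take the form
\begin{equation}
\big(v\,z^{\pm1}\varphi'\big)'
+v\,z^{\pm1}\Big(\frac{\omega^2}{h_t^2}-\frac{k^2}{h_x^2}\Big)\varphi=0~.
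\end{equation}
The upper sign holds for the longitudinal current, for $O$ and for one helicity of
$\psi$. The lower sign holds for the transverse current, for $E$ and for the other
helicity. The weights are $v_O=v_E=1$ and
\begin{equation}
v_L=\frac{h_t}{h_x}\simeq1-2y~,\qquad v_T=h_th_x\simeq1-y~,\qquad
v_\psi=\frac{\omega+k}{\omega/h_t+k/h_x}\simeq1-\frac y2~.
\end{equation}
For $v=1-cy$ the normalized retarded function is $G_\pm+c\,\tilde G_\pm$, with
$G_\pm$ and $\tilde G_\pm$ common to all channels. The supertrace $\Sigma_2$ receives
\begin{equation}
(1+3-4)\,G_++(2+2-4)\,G_-
+\big(2-\tfrac42\big)\tilde G_++\big(2-\tfrac42\big)\tilde G_-=0~.
\end{equation}
In $\Sigma_1$ the $G_\pm$ cancel, which removes all terms with $m=a$. The term
$(1,0)$ disappears together with $(1,1)$, since both come from $\Theta^{qq}$. The
large-$s$ series of supergravity is thus consistent with all members of
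(\ref{eq:current}), and with all members of (\ref{eq:super}) for $\nu=1,2$.

\subsection{Weak coupling: free theory}

At $\lambda=0$ the supertrace sum rules survive. For $k=0$ and $\omega>0$ one has
\begin{equation}
\hat\rho_O=1+2n_B~,\quad\hat\rho_\psi=1+n_B-n_F~,\quad\hat\rho_E=1-2n_F~,\quad
\hat\rho_J=1+\tfrac23n_B-\tfrac43n_F~,
\end{equation}
with the distributions taken at energy $\omega/2$, and indeed $\Sigma_1=\Sigma_2=0$.

\noindent
The sum rules for the current alone behave differently, because the free theory has
further singlets of twist two. The constant term of (\ref{eq:free}) replaces the
right-hand side of (\ref{eq:zero}) by $(N^2-1)T^2/12$.\footnote{The value $N^2T^2/6$
in \cite{Baier} results from giving the term $\delta(\omega)$ its full weight in
$2\int_0^\infty d\omega$.} Its term $k^{2j}/s^{2j}$ gives
\begin{equation}
\lim_{\Lambda\to\infty}D_jI[s^{2j-1}\rho_T]
=-\frac{16^j(N^2-1)}{2j+1}\int\frac{d^3p}{(2\pi)^3}~p^{2j-1}n_F~.
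\end{equation}
This is $-14\epsilon/45$ for $j=1$ and non-zero for all $j$. For each $j$ the highest
transverse moment in (\ref{eq:current}) is therefore discontinuous at $\lambda=0$, a
possibility anticipated for the shear channel in \cite{CH}.

\noindent
A leading order estimate illustrates the jump in (\ref{eq:zero}). The constant term of
(\ref{eq:free}) is the Konishi operator, which acquires the anomalous dimension
$\gamma\simeq3\lambda/4\pi^2$. With its coefficient and expectation value kept at
their free values,
\begin{equation}
I[\delta\rho_{00}/k^2]\simeq\frac{(N^2-1)T^2}{12}\Big(\frac T\Lambda\Big)^\gamma~.
\end{equation}
The free result is thus undone by a weak negative tail which extends to
$\omega\sim Te^{1/\gamma}$. The same tail makes $\int d\omega\,\omega\,\delta\rho$
diverge, which is why the scalar densities are needed in (\ref{eq:bosonic}).

\section{Conclusion}

The sum rule (\ref{eq:baier}) separates the interacting from the free theory, and it
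does not require strong coupling. It is the first of the infinitely many relations
(\ref{eq:zero}), (\ref{eq:current}) and (\ref{eq:super}), which hold at any $N$. Each
additional momentum extends the range of exact moments in $s$ by two, and each
supersymmetry extends it by one.

\noindent
The results use the properties (i)--(iii) and a smooth cutoff. Convergence with a
sharp cutoff is not claimed, nor that the range in (\ref{eq:super}) is the largest
possible. The supergravity check has been done here for $\nu=1,2$; for $\nu=3,4$ it
requires the remaining fields of the graviton multiplet.

\noindent
Calculations beyond leading order, in $\lambda$ or in $1/\lambda$, have to respect these
relations. Can the rest frame sum rules (\ref{eq:rest}), combined with Euclidean
correlators, also narrow down the conductivity at intermediate coupling?

\end{document}
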